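\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Ol{\mathcal{O}}
\def\Fil{\mathrm{Fil}}
\def\gr{\mathrm{gr}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\slope}{sl}
\DeclareMathOperator{\type}{type}
\def\lan{\langle}
\def\ran{\rangle}
\def\lra{\longrightarrow}

\begin{document}

\title{Fontaine modules and towers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

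\begin{abstract}
We bound the number of points on a curve at which a power of the Frobenius of a Fontaine module is a power of $p$ times an automorphism. Under a generic ordinarity condition, the bounds depend neither on the rank nor on the weight. We apply them to the torsion towers of abelian schemes which lift to characteristic zero. Over $\F_{p^f}$ with $f=2m+1$ such a tower has limit at most $2p^{m+1}/(p-1)$, whatever the dimension. Up to a factor $1+O(1/p)$, this is the constant of Bassa-Beelen-Garcia-Stichtenoth. For generically ordinary families the limit is at most $(p-1)/\sin^2(\pi/f)$, which is sharp for $f=2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Curves over a finite field with many rational points are hard to construct, and the best known sequences of them come from moduli problems. In this paper we study how far one such construction can go. The main tool is the relative position of the Hodge and conjugate filtrations in characteristic $p$.

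Let $q=p^f$. The limit of a tower of curves $(C_i)$ over $\F_q$ is $\lambda=\lim \#C_i(\F_q)/g(C_i)$. By Drinfeld-Vl\u{a}du\c{t} \cite{DV} we always have
\[\lambda\leq \sqrt q-1.\]
If $f$ is even, equality holds for reductions of Shimura curves, by Ihara \cite{Ih} and Tsfasman-Vl\u{a}du\c{t}-Zink \cite{TVZ}. If $f$ is odd, the best possible constant is unknown. For $f=2m+1\geq 3$, Bassa-Beelen-Garcia-Stichtenoth \cite{BBGS} constructed towers with
\begin{equation}\label{eq BBGS}
\lambda\geq 2\Big(\frac1{p^m-1}+\frac1{p^{m+1}-1}\Big)^{-1},
\end{equation}
extending the bound of Zink \cite{Zink} for $f=3$. For large $p$ this is about $2p^m$, whereas the upper bound is about $p^{m+1/2}$.

The construction for even $f$ makes sense in great generality. One starts from a family of abelian varieties over a curve in characteristic zero, reduces it modulo $p$, and forms the tower of $\ell$-power torsion points modulo scalars. The rational points of the tower lie above the points where Frobenius is a scalar; see \cite{FKV} for examples other than Shimura curves. This leads to the following question: \emph{by letting the dimension of the abelian varieties grow, can one approach the Drinfeld-Vl\u{a}du\c{t} bound over a field of non-square order?}

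The difficulty lies in the uniformity. In a generically ordinary family, the points in question are zeros of the Hasse invariant. But the degree of the Hasse invariant grows with the dimension, so counting its zeros says nothing in large dimension. We know of no bound in the literature which is independent of the dimension and better than $\sqrt q-1$. We will show that the answer is negative as soon as the reduction satisfies a weak ordinarity condition.

Our results concern crystals. Let $p\geq3$, let $(C,D)$ be a smooth projective curve with a reduced divisor over $k=\overline{\F}_p$, and put $U=C\setminus D$. Throughout we assume that
\[\chi:=2g(C)-2+\deg D\geq 0.\]
Let $M$ be a Fontaine module with weights in $[0,p-2]$ on a lift of $(C,D)$ to $W(k)$. To allow unramified coefficients, we suppose that $M=\bigoplus_{\tau\in\Z/h}M_\tau$ and that the Frobenius $\Phi$ shifts $\tau$ by one. We suppose that some $M_\tau$ has at least two Hodge weights. A point $x\in U(k)$ \emph{has period $n$} if
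\[\Phi^n(M_x)=p^cM_x\quad\text{for some integer }c.\]
Let $n_x$ be the least period of a periodic point $x$. Superspecial abelian varieties have period $2$. An $\F_{p^f}$-point with scalar Frobenius has period $f$.

We call $M$ \emph{$\mu$-ordinary} if at some point the Newton polygon of $\Phi^h$ on $M_0$ is the sum of the Hodge polygons of the $M_\tau$. If $h=1$ we say \emph{ordinary}. We call $M$ \emph{weakly $\mu$-ordinary} if this holds at least for the smallest and the largest slope. For a polarized abelian scheme and $h=1$, the last condition says that the generic $p$-rank is positive. Here is the first main result.

\begin{theorem}[Theorems \ref{thm weak}, \ref{thm ord} and \ref{thm mu}]\label{thm A}
Let $M$ be as above, of any rank.
\begin{enumerate}
\item If $M$ is weakly $\mu$-ordinary, then the number of points of period $n$ is at most
\[\frac{p^{m+1}}{p-1}\,\chi\quad\text{if }n=2m+1,\qquad\qquad \frac{p^{m+1}}{2(p-1)}\,\chi\quad\text{if }n=2m.\]
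\item If $M$ is ordinary, then, summing over all periodic points,
\[\sum_x\Big(1-\cos\frac{2\pi}{n_x}\Big)\leq (p-1)\chi.\]
\item If $M$ is $\mu$-ordinary, then
\[\sum_x\Big(1-\cos\frac{\pi}{n_x}\Big)\leq \frac{p^{3h-1}}{p^h-1}\,\chi.\]
\end{enumerate}
\end{theorem}

In (2) equality occurs in every weight $1\leq w\leq p-2$, on modular curves. There it is the mass formula for supersingular elliptic curves (Example \ref{ex modular}). The second main result is the application to towers.

\begin{theorem}[Theorem \ref{thm tower}]\label{thm B}
Let $\mathcal A$ be an abelian scheme of any dimension over a curve over $W(\F_q)$, with multiplication by a number field $L$ unramified at $p$, as in subsection \ref{subsec towers}. Let $\lambda$ be the limit of its $\ell$-power torsion tower over $\F_q$, where $q=p^f$ and $f\geq2$. Let $M$ be the summand of $H^1_{\mathrm{dR}}(\mathcal A)$ attached to a prime of $L$ of degree $h$ above $p$.
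\begin{enumerate}
\item If $M$ is weakly $\mu$-ordinary and $f=2m+1$, then $\lambda\leq 2p^{m+1}/(p-1)$.
\item If $M$ is ordinary, then $\lambda\leq (p-1)/\sin^2(\pi/f)$.
\item If $M$ is $\mu$-ordinary, then $\lambda\leq f^2p^{3h-1}/(p^h-1)$.
\end{enumerate}
\end{theorem}

The bound in (1) is smaller than $\sqrt q-1$ for all $p\geq7$, and its ratio to the right hand side of \eqref{eq BBGS} is $1+O(1/p)$. The bounds in (2) and (3) are quadratic in $f$, while $\sqrt q$ is exponential in $f$.

We should say plainly what is not proved. We do not bound the limits of arbitrary towers. We also leave the question open for families which are not weakly $\mu$-ordinary, for ramified coefficients, and for families which exist only in characteristic $p$. In particular our results do not apply to the towers of \cite{Zink, BBGS}.

Each proof compares the degree of a Hasse invariant with its order of vanishing at a periodic point. Both quantities grow with the rank and the weight, and the point is that they grow at the same rate. At a periodic point, the lattices $\Phi^iM_x$ form a closed polygon in a Bruhat-Tits building. Since the building is non-positively curved, the polygon must turn by a definite angle at each vertex. This angle measures how far the Hodge and conjugate filtrations are from being opposite. As the conjugate filtration is horizontal and the Hodge filtration is Griffiths transverse, a large angle forces a zero of high order.

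Several ingredients have a history. The use of the connection to study zeros of Hasse invariants goes back to Igusa \cite{Ig}. Ogus \cite{Og} related the order of vanishing to the position of the conjugate line in Calabi-Yau families, and Proposition \ref{prop local angle} is a lower bound of the same kind for arbitrary Hodge numbers. The degrees are controlled by the description of the connection and the conjugate filtration in terms of the Frobenius pullback of the Higgs field, due to Katz \cite{Kat72}, Faltings \cite{Fal89} and Ogus-Vologodsky \cite{OV}. The resulting estimates are analogues of the Arakelov inequalities of \cite{Fal83, Pe, BCGT}.

The paper is organized as follows. Section 2 collects what we need on lattices, buildings and Fontaine modules. In section 3 we prove the degree bounds, the local estimates, and Theorem \ref{thm A}. In section 4 we deduce Theorem \ref{thm B}.

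\section{Preliminaries}

We keep the notations $p\geq3$, $k$, $C$, $D$, $U$, $\chi$. Put $W=W(k)$ and $K=W[1/p]$, and let $v$ be the valuation with $v(p)=1$. We write $F$ for the absolute Frobenius of $C$, and $\Omega=\Omega^1_C(\log D)$, a line bundle of degree $\chi$. The slope of a non-zero vector bundle $A$ is $\slope(A)=\deg A/\rk A$.

\subsection{Types}
A \emph{type} is a vector $\nu=(\nu_1\leq\cdots\leq\nu_r)\in\R^r$. We put
\[S_l(\nu)=\nu_1+\cdots+\nu_l,\qquad m_l(\nu)=(\nu_{r-l+1}+\cdots+\nu_r)-S_l(\nu).\]
Both are additive in $\nu$, and $m_l=m_{r-l}\geq0$. We write $\nu\preceq\nu'$ if $S_l(\nu)\geq S_l(\nu')$ for all $l$, with equality for $l=r$. Scalar products and norms are always taken modulo constant vectors:
\[\lan\nu,\nu'\ran=\sum_i(\nu_i-\bar\nu)(\nu_i'-\bar\nu'),\qquad |\nu|^2=\lan\nu,\nu\ran,\]
where $\bar\nu$ is the mean of the $\nu_i$. By convexity, $\nu\preceq\nu'$ implies $|\nu|\leq|\nu'|$. If $\xi\in\R^r$ has sum zero, summation by parts gives
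\begin{equation}\label{eq abel}
\lan\nu,\xi\ran=-\sum_{l=1}^{r-1}(\nu_{l+1}-\nu_l)(\xi_1+\cdots+\xi_l).
\end{equation}

Let $\psi$ be an injective linear or semilinear map between free $W$-modules of rank $r$. Its type is the vector of valuations of its elementary divisors. Thus $p^{S_l(\type\psi)}$ is the exact power of $p$ dividing $\wedge^l\psi$, and
\[\type(\psi\psi')\preceq\type\psi+\type\psi'.\]
If $\psi$ is an endomorphism, semilinear for a power of Frobenius, then its vector of Newton slopes is $\preceq\type\psi$. This is Mazur's inequality, cf. \cite{Kat79} Theorem 1.4.1.

\subsection{Polygons in the building}
Let $V$ be a $K$-vector space of dimension $r$. Its building $\mathcal B(V)$ is the space of additive norms on $V$ modulo constants. Each basis $(e_a)$ gives an apartment, consisting of the norms $\sum c_ae_a\mapsto\min_a(v(c_a)+\xi_a)$ with $\xi\in\R^r/\R$. With the metric $|\cdot|$ on apartments, $\mathcal B(V)$ is a complete CAT(0) space, cf. \cite{AB} section 6.9 and Theorem 11.16. A lattice $\Lambda$ defines a point $[\Lambda]$. Semilinear automorphisms of $V$ act by isometries, and
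\[d([\Lambda],[\psi\Lambda])=|\type\psi|\quad\text{if }\psi\Lambda\subset\Lambda.\]

We will use Reshetnyak's majorization theorem (\cite{Re}, see also \cite{AKP} chapter 9). It says that for each closed rectifiable curve in a complete CAT(0) space, there is a convex plane region, possibly degenerate, with a $1$-Lipschitz map to the space which carries its boundary onto the curve and preserves arc length. The following consequence is a form of Fenchel's theorem on total curvature.

\begin{lemma}\label{lem polygon}
Let $\gamma$ be an isometry of $\mathcal B(V)$, and let $y$ be a point with $\gamma^ny=y$, where $n\geq2$. Then
\[d(y,\gamma^2y)\leq 2\cos(\pi/n)\,d(y,\gamma y).\]
If $\gamma y\neq y$, the angle at $y$ between $\gamma^{-1}y$ and $\gamma y$ is at most $\pi-2\pi/n$.
\end{lemma}
\begin{proof}
We may assume that $\delta=d(y,\gamma y)>0$. Majorize the closed geodesic polygon with vertices $\gamma^iy$, and let $z_i$ be the corresponding points on the boundary of the plane region. The distance from $z_i$ to $z_{i+1}$ is at most the arc length $\delta$, and it is at least $\delta$ by the Lipschitz property. So the $z_i$ form a convex equilateral $n$-gon. One of its exterior angles is at least $2\pi/n$, so $|z_{i+1}-z_{i-1}|\leq2\delta\cos(\pi/n)$ for some $i$. As $d(\gamma^{i-1}y,\gamma^{i+1}y)$ does not depend on $i$, we get the first claim. The second follows, since an angle in a CAT(0) space is at most the comparison angle.
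\end{proof}

\subsection{Fontaine modules}\label{subsec FM}
Fix a lift $(\mathcal C,\mathcal D)$ of $(C,D)$ to $W$. We use the locally free objects of the logarithmic category of Faltings, cf. \cite{Fal89} chapters II and IV, and \cite{LSYZ}. Thus a \emph{Fontaine module} consists of
\begin{itemize}
\item a vector bundle $M$ on $\mathcal C$, with a connection $\nabla$ having logarithmic poles along $\mathcal D$,
\item a Griffiths transverse filtration by subbundles $M=\Fil^0\supset\cdots\supset\Fil^{p-1}=0$,
\item for each local logarithmic lift $\sigma$ of Frobenius, a horizontal map $\Phi:\sigma^\ast M\to M$ with $\Phi(\sigma^\ast\Fil^i)\subset p^iM$ and $\sum_ip^{-i}\Phi(\sigma^\ast\Fil^i)=M$.
\end{itemize}
The maps for different $\sigma$ are related by the Taylor formula. So $\Phi$ is a morphism of logarithmic crystals $F^\ast M\to M$.

From now on $M=\bigoplus_{\tau\in\Z/h}M_\tau$, compatibly with $\nabla$ and $\Fil$, and $\Phi$ is the sum of maps $\Phi_\tau:F^\ast M_\tau\to M_{\tau+1}$. Let $r$ be the common rank of the $M_\tau$. Let $\mu_\tau$ be the type formed by the Hodge weights of $M_\tau$. It is the type of $\Phi_\tau$ at every point. Let $a_\tau$ and $b_\tau$ be its smallest and largest entries, and put
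\[w_\tau=b_\tau-a_\tau,\qquad w=\sum_\tau w_\tau,\qquad \mu=\sum_\tau\mu_\tau.\]
\emph{We always assume that $w>0$}, or equivalently $|\mu|>0$. The dual bundle $M^\vee$, with weights $p-2-i$ and Frobenius $p^{p-2}\,{}^t\Phi^{-1}$, is a module of the same kind with the same $w_\tau$.

For $x\in U(k)$, choose a local coordinate $t$ on $\mathcal C$ vanishing at $x$, and take $\sigma(t)=t^p$. Then $M_x=M/tM$ is a free $W$-module with a semilinear endomorphism $\Phi$. It is the fiber of the crystal at $x$.

\begin{definition}
\begin{enumerate}
\item A point $x\in U(k)$ has period $n\geq1$ if $\Phi^n(M_x)=p^cM_x$ for some $c$.
\item $M$ is $\mu$-ordinary if for some $x_0\in U(k)$ the Newton slopes of $\Phi^h$ on $M_{0,x_0}$ are the entries of $\mu$. It is ordinary if moreover $h=1$.
\item $M$ is weakly $\mu$-ordinary if for some $x_0\in U(k)$ the smallest and largest of these slopes are $\sum_\tau a_\tau$ and $\sum_\tau b_\tau$.
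\end{enumerate}
\end{definition}

Since $w>0$, no point has period $1$. All three conditions pass from $M$ to $M^\vee$.

\subsection{Reduction modulo $p$}
Put $H_\tau=M_\tau/p$ and $E_\tau=\bigoplus_iE^i_\tau=\gr_\Fil H_\tau$. Let $\theta:E_\tau^i\to E_\tau^{i-1}\otimes\Omega$ be the Higgs field. For each local lift $\sigma$, the divided Frobenius maps $p^{-i}\Phi$ induce an isomorphism
\[\varphi_\sigma:F^\ast E_\tau\stackrel{\sim}{\lra}H_{\tau+1}.\]
These isomorphisms have the following two properties, cf. \cite{Fal89} Theorem 2.3, \cite{LSZ1} and \cite{LSYZ}.
\begin{itemize}
\item Under $\varphi_\sigma$, the connection is $\nabla^{can}+(d\sigma/p)(F^\ast\theta)$.
\item For two lifts, $\varphi_{\sigma'}^{-1}\varphi_\sigma$ is the exponential of the contraction of $F^\ast\theta$ with a local section of $F^\ast\Omega^{-1}$.
\end{itemize}
Hence the subbundles $N_i=\varphi_\sigma(F^\ast\bigoplus_{j\leq i}E^j_\tau)$ glue to a horizontal increasing filtration of $H_{\tau+1}$, with graded pieces $F^\ast E^i_\tau$. This is the \emph{conjugate filtration}. With it, $M/p$ is a logarithmic de Rham $F$-gauge, cf. \cite{OV} section 4.6 and \cite{Shen} Proposition 3.3. Since $\deg H_{\tau+1}=p\deg H_\tau$ for all $\tau\in\Z/h$, every $H_\tau$ has degree zero.

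For $j\geq0$ write $\theta_j=F^{j\ast}\theta:F^{j\ast}E_\tau\to F^{j\ast}E_\tau\otimes\Omega^{p^j}$.

\begin{lemma}\label{lem twist}
Let $B\subset F^{j\ast}E_\tau$ be a $\theta_j$-stable subsheaf. Then $F^{j\ast}H_{\tau+1}$ has a subsheaf of the same rank and of degree $p\deg B$. If $j=0$, this subsheaf is $\nabla$-stable.
\end{lemma}
\begin{proof}
By the second property, the subsheaves $(F^{j\ast}\varphi_\sigma)(F^\ast B)$ glue. The gluing maps are unipotent, so the determinant of the resulting sheaf is $F^\ast\det B$. The last claim follows from the first property.
\end{proof}

The next lemma is known, cf. \cite{OV} Proposition 4.19 and \cite{LSZ2}. We include its short proof.

\begin{lemma}\label{lem ss}
Every $\theta$-stable subsheaf of $E_\tau$, and every $\nabla$-stable subsheaf of $H_\tau$, has degree $\leq0$.
\end{lemma}
\begin{proof}
Let $d$ be the largest degree of a $\theta$-stable subsheaf of any $E_\tau$. The graded sheaf of a $\nabla$-stable subsheaf is $\theta$-stable and has the same degree. So $\nabla$-stable subsheaves have degree $\leq d$. By Lemma \ref{lem twist} we get $pd\leq d$.
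\end{proof}

\section{Periodic points}

\subsection{Arakelov inequalities}
We prove three degree bounds, one for each part of Theorem \ref{thm A}. The first is a characteristic $p$ form of the inequality of \cite{BCGT}, which also rests on the Jacobson-Morozov grading of the Higgs field.

\begin{proposition}\label{prop arakelov}
We have $\sum_i i\deg E^i_\tau\leq|\mu_\tau|^2\chi$.
\end{proposition}
\begin{proof}
We drop the index $\tau$. Decompose the generic fiber of $(E,\theta)$ into graded Jordan blocks. A block occupies an interval of degrees, whose midpoint we call its center. Let $G^c\subset E$ be the subbundle generically spanned by the blocks with center $\geq c$, and let $E_c$ be the graded pieces of this filtration. Each $G^c$ is graded and $\theta$-stable. Since $\deg E=0$, Lemma \ref{lem ss} and summation by parts give $\sum_cc\deg E_c\leq0$.

For $u>0$, the map $\theta^{2u}:E_c^{c+u}\to E_c^{c-u}\otimes\Omega^{2u}$ is generically bijective. So
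\[\deg E_c^{c+u}-\deg E_c^{c-u}\leq 2u\chi\rk E_c^{c+u}.\]
It follows that
\[\sum_ii\deg E^i\leq\sum_{c,i}(i-c)\deg E^i_c\leq\chi\sum_{c,i}(i-c)^2\rk E^i_c\leq\chi\sum_{c,i}(i-\bar\mu)^2\rk E_c^i=|\mu|^2\chi.\]
The last inequality holds because $c$ is the mean of the weights occurring in $E_c$.
\end{proof}

For the other two bounds we have to control all Frobenius pullbacks at once. Following Langer \cite{Lan}, for a vector bundle $V$ on $C$ put
\[L_{\max}(V)=\sup\{p^{-j}\slope(A)\ :\ j\geq0,\ 0\neq A\subset F^{j\ast}V\}.\]
Similarly, put
\[P_l(V)=\sup\{p^{-j}\deg A\ :\ j\geq0,\ A\subset F^{j\ast}V,\ \rk A=l\}.\]
Both are finite, because $V$ embeds in a direct sum of copies of a line bundle.

\begin{proposition}\label{prop Lmax}
We have $\displaystyle\sum_\tau L_{\max}(H_\tau)\leq\frac{p}{p-1}\cdot\frac{w\chi}{2}$.
\end{proposition}
\begin{proof}
Fix $j$ and $\tau$. Let $A$ be a subsheaf of largest slope among the subsheaves of all the $F^{j\ast}E^i_\tau$, say $A\subset F^{j\ast}E^i_\tau$. Then $A$ is semistable, and every subsheaf of $F^{j\ast}H_\tau$ has slope $\leq\slope(A)$.

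For $0\leq s\leq w_\tau$, let $A_s\subset F^{j\ast}E_\tau^{i-s}$ be the image of $A\otimes\Omega^{-sp^j}$ under $\theta_j^s$. By semistability,
\[\deg A_s\geq(\slope(A)-sp^j\chi)\rk A_s.\]
The ranks of the $A_s$ do not increase with $s$. So the $\theta_j$-stable sheaf $\bigoplus_sA_s$ has slope at least $\slope(A)-p^jw_\tau\chi/2$. Lemma \ref{lem twist} now gives
\[L_{\max}(H_\tau)\leq \frac{w_\tau\chi}2+\frac1pL_{\max}(H_{\tau+1}).\]
Summing over $\tau$ gives the result.
\end{proof}

\begin{proposition}\label{prop polygon}
For $0<l<r$ we have $\displaystyle P_l(H_0)\leq\frac{m_l(\mu)\chi}{1-p^{-h}}$.
\end{proposition}
\begin{proof}
Take a subsheaf of rank $l$ of $F^{j\ast}H_\tau$. Its graded sheaf $A\subset F^{j\ast}E_\tau$ has the same rank and degree. Trivialize $\Omega$ at the generic point. As $\theta_j^{p-1}=0$, the formula $s\mapsto\exp(s\theta_j)$ defines an action of $\mathbb G_a$ on the generic fiber of $F^{j\ast}E_\tau$. The limit of $\exp(s\theta_j)A$ in the Grassmannian as $s\to\infty$ is a fixed point. So it is the generic fiber of a $\theta_j$-stable subbundle $B$ of rank $l$.

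The restriction of $\wedge^l\exp(s\theta_j)$ to $\det A$ is a polynomial in $s$, say of degree $e$. Its leading coefficient is a non-zero map
\[\det A\lra\det B\otimes\Omega^{ep^j}.\]
This map lowers the grading of $\wedge^lF^{j\ast}E_\tau$ by $e$, so $e\leq m_l(\mu_\tau)$. Hence $\deg A\leq\deg B+p^jm_l(\mu_\tau)\chi$, and Lemma \ref{lem twist} gives
\[P_l(H_\tau)\leq m_l(\mu_\tau)\chi+\frac1pP_l(H_{\tau+1}).\]
Applying this $h$ times, we get $P_l(H_0)\leq m_l(\mu)\chi+p^{-h}P_l(H_0)$.
\end{proof}

\subsection{Orders of vanishing}
Fix $x\in U(k)$, and $t,\sigma$ as in subsection \ref{subsec FM}. The first estimate turns divisibility by $p$ at $x$ into vanishing modulo $p$. It is proved by Dwork's method \cite{Dw}.

\begin{proposition}\label{prop local p}
Let $\psi:\wedge^lF^{j\ast}M_\tau\to\wedge^lM_{\tau'}$ be a morphism of crystals. Suppose that its fiber at $x$ is divisible by $p^u$. Then $\psi$ modulo $p$ is divisible by $t^{pu}$.
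\end{proposition}
\begin{proof}
Consider the ring
\[R=\Big\{\sum c_it^i\in K[[t]]\ :\ v(c_i)\geq-i/p\text{ for all }i\Big\}.\]
It is $t$-adically closed and stable under $\sigma$. Choose bases of the $M_\tau$ over $W[[t]]$, and let $Y_\tau(t)$ be the matrix of horizontal sections with $Y_\tau(0)=1$. We claim that $Y_\tau$ has entries in $R$.

The coefficient of $t^i$ in $Y_\tau$ has valuation $\geq-v(i!)$. This proves the required bound for $i<p^2$. For $i\geq p^2$ we use induction and the identity
\[Y_{\tau}(t)=\Phi_{\tau-1}(t)\,\sigma(Y_{\tau-1})\,\Phi_{\tau-1}(0)^{-1}.\]
It shows that the coefficient of $t^i$ has valuation at least $-(p-2)-i/p^2\geq-i/p$. This proves the claim. By the geometric series, $Y_\tau\in\GL_r(R)$.

As $\psi$ is horizontal, $\psi(t)=(\wedge^lY_{\tau'})\,\psi(0)\,\sigma^j(\wedge^lY_\tau)^{-1}$. So the coefficient of $t^i$ in $\psi$ has valuation $\geq u-i/p$, which is positive for $i<pu$.
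\end{proof}

For the rest of this subsection let $h=1$, and drop the index $\tau$. Choose a basis $(e_a)$ of $H_x$ adapted to both $\Fil^\bullet$ and $N_\bullet$. Let $i(a)$ and $j(a)$ be the Hodge and conjugate degrees of $e_a$. Both families of integers are rearrangements of $\mu$. Define $\vartheta_x\in[0,\pi]$ by
\begin{equation}\label{eq angle}
|\mu|^2\cos\vartheta_x=\sum_a(i(a)-\bar\mu)(j(a)-\bar\mu).
\end{equation}
Then $\vartheta_x=0$ if and only if $i(a)=j(a)$ for all $a$, that is, if and only if the two filtrations are opposite at $x$.

\begin{lemma}\label{lem angle}
In the building of $M_x[1/p]$, the angle at $[M_x]$ between $[\Phi^{-1}M_x]$ and $[\Phi M_x]$ is $\pi-\vartheta_x$.
\end{lemma}
\begin{proof}
Choose a splitting $M_x=\bigoplus M^i$ of the Hodge filtration, and put $M'_i=p^{-i}\Phi(M^i)$. Then $M_x=\bigoplus M_i'$, and modulo $p$ this splits $N_\bullet$. We have
\[\Phi^{-1}M_x=\bigoplus p^{-i}M^i,\qquad \Phi M_x=\bigoplus p^iM'_i.\]
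At time $\varepsilon$, the geodesic from $[M_x]$ to $[\Phi^{-1}M_x]$ is at the norm which gives the value $\varepsilon i$ to a basis of $M^i$. The geodesic to $[\Phi M_x]$ is at the norm which gives the value $-\varepsilon i$ to a basis of $M'_i$.

If $\varepsilon<1/p$, these two norms depend only on the filtrations $\Fil^\bullet$ and $N_\bullet$ modulo $p$. So both lie in the apartment of any lift of $(e_a)$, with coordinates $(\varepsilon i(a))_a$ and $(-\varepsilon j(a))_a$. The claim now follows from \eqref{eq angle}.
\end{proof}

For $1\leq s\leq p-2$, let $\mathrm{Ha}_s$ be the determinant of the map $N_{s-1}\to H/\Fil^s$. As $\deg H=0$, it is a section of a line bundle of degree $(p-1)\deg\Fil^sH$.

\begin{proposition}\label{prop local angle}
We have $\sum_s\ord_x\mathrm{Ha}_s\geq|\mu|^2(1-\cos\vartheta_x)$.
\end{proposition}
\begin{proof}
We work over $k[[t]]$ and write $\partial=\nabla(d/dt)$. Extend $(e_a)$ to a frame $(e_a')$ with $e'_a\in\Fil^{i(a)}$. Also extend $e_a$ to a section of $N_{j(a)}$, and apply the operator $\sum_{u<p}(-t)^u\partial^u/u!$ to it. Since $N_\bullet$ is horizontal, this gives a frame $(e_a'')$ with
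\[e_a''\in N_{j(a)},\qquad \partial e_a''\equiv0\mod t^{p-1}.\]

Write $e_a''=\sum_bT_{ba}e_b'$. Then $T(0)=1$ and $dT/dt\equiv-GT$ modulo $t^{p-1}$, where $G$ is the matrix of $\partial$ in the frame $(e'_b)$. By Griffiths transversality, $G_{bc}=0$ if $i(c)-i(b)>1$. By induction on $u\leq p-1$, the coefficient of $t^u$ in $T_{ba}$ vanishes if $i(a)-i(b)>u$. As the weights lie in $[0,p-2]$, we conclude that
\[\ord_xT_{ba}\geq i(a)-i(b)\quad\text{for all }a,b.\]

Now $\mathrm{Ha}_s$ is the minor of $T$ with rows $\{b:i(b)<s\}$ and columns $\{a:j(a)<s\}$. Expanding it, we get
\[\ord_x\mathrm{Ha}_s\geq\sum_{j(a)<s}i(a)-\sum_{i(a)<s}i(a).\]
The sum of the right hand sides over $s$ is $\sum_ai(a)(i(a)-j(a))$. Since $\sum_a(i(a)-j(a))=0$, this equals $|\mu|^2(1-\cos\vartheta_x)$.
\end{proof}

\subsection{The weakly $\mu$-ordinary case}

\begin{theorem}\label{thm weak}
Suppose that $M$ is weakly $\mu$-ordinary. Let $S$ be the set of points of period $n$, and put $j=\lfloor n/2\rfloor+1$. Then
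\[\#S\leq\frac{p^j\chi}{(2j-n)(p-1)}.\]
\end{theorem}
\begin{proof}
For an integer $\tau$, consider the intervals of integers $I=[\tau,\tau+j)$ and $I'=[\tau+j,\tau+n)$. Write $a(I)=\sum_{i\in I}a_i$, and use the same notation for $b$, $w$ and $I'$. Let $\Phi_I$ be the composite of the $\Phi_i$ for $i\in I$. Then
\[\psi_\tau=p^{-a(I)}\Phi_I:F^{j\ast}M_\tau\lra M_{\tau+j}\]
is a morphism of crystals. By hypothesis $p^{-\sum a_i}\Phi^h$ has a slope zero at $x_0$, so none of its powers vanishes modulo $p$. As $\psi_\tau$ occurs as a factor of such a power, its reduction $\bar\psi_\tau$ is non-zero. Let $Z_\tau$ be the largest divisor on which $\bar\psi_\tau$ vanishes.

We first bound $\deg Z_\tau$ from above. Let $Q$ be the image of $\bar\psi_\tau$ and $Q'$ its saturation in $H_{\tau+j}$. Then $Q'$ is $\nabla$-stable and $Q\subset Q'(-Z_\tau)$. By Lemma \ref{lem ss}, $\slope(Q)\leq-\deg Z_\tau$. On the other hand $Q^\vee\subset F^{j\ast}H_\tau^\vee$. Therefore
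\[\deg Z_\tau\leq p^jL_{\max}(H_\tau^\vee).\]
Let $Z^\vee_\tau$ be the divisor obtained in the same way from $M^\vee$. Proposition \ref{prop Lmax}, applied to $M^\vee$ and to $M$, gives
\begin{equation}\label{eq upper}
\sum_{\tau\in\Z/h}(\deg Z_\tau+\deg Z_\tau^\vee)\leq\frac{p^{j+1}}{p-1}\,w\chi.
\end{equation}

Now let $x\in S$. At $x$, the composite $\Phi_{I'}\Phi_I$ is $p^c$ times a bijection, and $p^{b(I')}\Phi_{I'}^{-1}$ is integral. So the fiber of $\psi_\tau$ at $x$ is divisible by $p^u$, where
\[u=c-a(I)-b(I').\]
For $M^\vee$, the numbers $a_i$, $b_i$, $c$ become $p-2-b_i$, $p-2-a_i$, $n(p-2)-c$. So the corresponding exponent is
\[u^\vee=b(I)+a(I')-c.\]
By Proposition \ref{prop local p}, which holds trivially for a negative exponent, the multiplicity of $x$ in $Z_\tau+Z_\tau^\vee$ is at least
\[p(u+u^\vee)=p\,(w(I)-w(I')).\]
The sum of these numbers over $\tau\in\Z/h$ is $p(2j-n)w$. Comparing with \eqref{eq upper} and dividing by $w$, we get the theorem.
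\end{proof}

\subsection{The ordinary case}

\begin{theorem}\label{thm ord}
Suppose that $M$ is ordinary. Then
\[\sum_{x\ \mathrm{periodic}}\Big(1-\cos\frac{2\pi}{n_x}\Big)\leq\sum_{x\in U(k)}(1-\cos\vartheta_x)\leq(p-1)\chi.\]
\end{theorem}
\begin{proof}
If $x$ is periodic, then $\Phi^{n_x}$ fixes $[M_x]$. Lemmas \ref{lem polygon} and \ref{lem angle} give $\vartheta_x\geq2\pi/n_x$. This proves the first inequality.

At the point $x_0$, Mazur's inequality shows that $\Phi^2$ has type $2\mu$. So $[M_{x_0}]$ is the midpoint of $[\Phi^{-1}M_{x_0}]$ and $[\Phi M_{x_0}]$, and $\vartheta_{x_0}=0$. Hence no $\mathrm{Ha}_s$ vanishes identically. By Propositions \ref{prop local angle} and \ref{prop arakelov},
\[|\mu|^2\sum_x(1-\cos\vartheta_x)\leq(p-1)\sum_{s\geq1}\deg\Fil^sH=(p-1)\sum_ii\deg E^i\leq(p-1)|\mu|^2\chi.\]
It remains to divide by $|\mu|^2$.
\end{proof}

\begin{example}\label{ex modular}
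Let $C$ be the modular curve of full level $N\geq3$ prime to $p$, and let $D$ be the divisor of cusps. Let $M$ be the $w$-th symmetric power of the de Rham cohomology of the universal elliptic curve, with $1\leq w\leq p-2$. The Hodge line bundle has degree $\chi/2$, and the classical Hasse invariant has simple zeros \cite{Ig}. So there are $(p-1)\chi/2$ supersingular points. They all have period $2$. Hence both inequalities of Theorem \ref{thm ord} are equalities.
\end{example}

\subsection{The $\mu$-ordinary case}
If $h>1$, the type of $\Phi^h$ varies from point to point, so the sides of our polygon may shrink. We therefore measure its diagonals instead of its angles.

\begin{theorem}\label{thm mu}
Suppose that $M$ is $\mu$-ordinary. Then
\[\sum_{x\ \mathrm{periodic}}\Big(1-\cos\frac{\pi}{n_x}\Big)\leq\frac{p^{3h-1}}{p^h-1}\,\chi.\]
\end{theorem}
\begin{proof}
Let $\Psi=\Phi^{2h}:F^{2h\ast}M_0\to M_0$. For $0<l<r$, the map
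\[\psi_l=p^{-S_l(2\mu)}\wedge^l\Psi\]
is a morphism of crystals. By Mazur's inequality $\Psi$ has type $2\mu$ at $x_0$, so the reduction $\bar\psi_l$ is non-zero. Let $Z_l$ be the largest divisor on which it vanishes. Let $d_l\geq0$ be the difference between the $(l+1)$-st and the $l$-th entry of $\mu$. We estimate $\sum_ld_l\deg Z_l$ from both sides.

Over the completed local ring of $\mathcal C$ at the generic point of $C$, the elementary divisors of $\Psi$ have valuations $2\mu$. Suppose that $d_l>0$. By the Smith normal form, $\bar\psi_l$ then factors as
\[\wedge^lF^{2h\ast}H_0\lra\det Q\lra\det Q'\lra\wedge^lH_0,\]
for a quotient bundle $Q$ of $F^{2h\ast}H_0$ and a subbundle $Q'$ of $H_0$, both of rank $l$. As $\bar\psi_l$ is horizontal, $\det Q'$ is $\nabla$-stable, and hence so is $Q'$. Thus $\deg Q'\leq0$. The kernel of the map to $Q$ has rank $r-l$ and degree $-\deg Q$. By Proposition \ref{prop polygon},
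\[\deg Z_l=\deg Q'-\deg Q\leq p^{2h}P_{r-l}(H_0)\leq\frac{p^{2h}\,m_l(\mu)\chi}{1-p^{-h}}.\]
Let $\mu'$ be $\mu$ written in the reverse order. By \eqref{eq abel}, $\sum_ld_lm_l(\mu)=\lan\mu,\mu-\mu'\ran\leq2|\mu|^2$. Therefore
\begin{equation}\label{eq upper mu}
\sum_ld_l\deg Z_l\leq\frac{2p^{2h}|\mu|^2\chi}{1-p^{-h}}.
\end{equation}

Now let $x$ be periodic, and let $\kappa$ be the type of $\Psi$ at $x$. The isometry $\gamma=\Phi^h$ moves $[M_{0,x}]$ by at most $|\mu|$, and $\gamma^{n_x}$ fixes this point. Lemma \ref{lem polygon} gives $|\kappa|\leq2|\mu|\cos(\pi/n_x)$. The fiber of $\psi_l$ at $x$ is divisible by $p^{S_l(\kappa)-S_l(2\mu)}$. By Proposition \ref{prop local p}, formula \eqref{eq abel} and the Cauchy-Schwarz inequality, the multiplicity of $x$ in $\sum_ld_lZ_l$ is at least
\[p\sum_ld_l\big(S_l(\kappa)-S_l(2\mu)\big)=p\,\lan\mu,2\mu-\kappa\ran\geq2p\,|\mu|^2\Big(1-\cos\frac\pi{n_x}\Big).\]
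Comparing with \eqref{eq upper mu} finishes the proof.
\end{proof}

\section{Applications to towers of curves}

\subsection{Torsion towers}\label{subsec towers}
In this section $(\mathcal C,\mathcal D)$ is defined over $W(\F_q)$, with $q=p^f$. Its special fiber $(C,D)$ is geometrically connected, and $\chi>0$. Let $\mathcal A$ be an abelian scheme over $\mathcal C\setminus\mathcal D$. We suppose that it has an action of $\Ol_L$, where $L$ is a number field in which $p$ is unramified; the case $L=\Q$ is allowed. Fix a prime $\ell\neq p$, and let $\rho$ be the representation of the arithmetic fundamental group of $U$ on the rational $\ell$-adic Tate module.

If $D$ is empty, then $H^1_{\mathrm{dR}}(\mathcal A)$ is a Fontaine module with weights in $[0,1]$, cf. \cite{Fal89} chapter VII. If $D$ is not empty, we make the usual semistability assumptions:
\begin{itemize}
\item $H^1_{\mathrm{dR}}(\mathcal A)$ extends to a Fontaine module on $(\mathcal C,\mathcal D)$,
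\item the inertia group at each point of $D$ acts through $\rho$ unipotently and non-trivially.
\end{itemize}

Fix a prime $\mathfrak p$ of $L$ above $p$, of degree $h$. Let $M$ be the base change to $W$ of the $\mathfrak p$-part of $H^1_{\mathrm{dR}}(\mathcal A)$. The $h$ embeddings of $\Ol_{L_{\mathfrak p}}$ in $W$ give a decomposition $M=\bigoplus_\tau M_\tau$ as in subsection \ref{subsec FM}. As always, we assume that $w>0$.

Let $G$ be the quotient of the image of $\rho$ by its intersection with $(L\otimes\Q_\ell)^\times$, and suppose that $G$ is infinite. Choose a decreasing sequence of open normal subgroups $G_i\subset G$ with trivial intersection. Let $C_i\to C$ be the smooth projective Galois cover with group $G/G_i$. We call $(C_i)$ the \emph{$\ell$-power torsion tower} of $\mathcal A$, and we write $\lambda$ for its limit. If some $C_i$ is not geometrically connected, it has no rational point, and we put $\lambda=0$.

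\begin{lemma}\label{lem limit}
Let $S\subset U(\F_q)$ be the set of points whose Frobenius is trivial in $G$. Then $\lambda=2\#S/\chi$, and every point of $S$ has period $f$ for $M$.
\end{lemma}
\begin{proof}
If some $C_i$ is not geometrically connected, then $S$ is empty. Suppose that they all are. For large $i$, the curve $C_i$ has exactly $[G:G_i]\,\#S$ rational points above $U$. The inertia groups in $G$ at the points of $D$ are infinite pro-$\ell$ groups. So the covers are tame, and their ramification indices tend to infinity. It follows that there are $o([G:G_i])$ points above $D$. By the Riemann-Hurwitz formula, $(2g(C_i)-2)/[G:G_i]$ tends to $\chi$. This proves the first claim.

Let $x\in S$, and let $\pi_x$ be the Frobenius endomorphism of $\mathcal A_x$. It acts on the Tate module as an element of $L\otimes\Q_\ell$. Since $\mathrm{End}(\mathcal A_x)\otimes\Q_\ell$ acts faithfully, we get $\pi_x\in L$. As $\mathfrak p$ is unramified, $\pi_x$ is a power of $p$ times a unit in $\Ol_{L_{\mathfrak p}}$. Finally, $\Phi^f$ acts on $H^1_{\mathrm{cris}}(\mathcal A_x/W(\F_q))$ as $\pi_x$. Hence $\Phi^f(M_x)=p^cM_x$ for some $c$.
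\end{proof}

In particular $\lambda=0$ if $f=1$.

\subsection{Bounds for the limit}

\begin{theorem}\label{thm tower}
Keep the above assumptions, and let $f\geq2$.
\begin{enumerate}
\item If $M$ is weakly $\mu$-ordinary and $f=2m+1$, then $\lambda\leq 2p^{m+1}/(p-1)$. In particular $\lambda<\sqrt q-1$ if $p\geq7$.
\item If $M$ is ordinary, then $\lambda\leq (p-1)/\sin^2(\pi/f)$.
\item If $M$ is $\mu$-ordinary, then $\lambda\leq f^2p^{3h-1}/(p^h-1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem limit}, $\lambda=2\#S/\chi$, and every $x\in S$ has period $f$. So $2\leq n_x\leq f$.

The bound in (1) follows from Theorem \ref{thm weak} with $n=f$. For the last claim in (1), note that $2p/(p-1)+1/p<\sqrt p$ if $p\geq7$.

Part (2) follows from Theorem \ref{thm ord} and the identity $1-\cos(2\pi/f)=2\sin^2(\pi/f)$. Part (3) follows from Theorem \ref{thm mu} and the inequality $1-\cos(\pi/f)\geq2/f^2$.
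\end{proof}

\begin{remark}
\begin{enumerate}
\item For $f=2$, the bound in (2) is $p-1$. It is attained by modular curves \cite{Ih, TVZ}. We do not know whether it is sharp for any $f>2$.
\item Theorem \ref{thm A} also bounds the number of $\F_q$-points with scalar crystalline Frobenius in any family whose cohomology is a Fontaine module satisfying its hypotheses. To deduce a bound for the $\ell$-adic tower in higher weight, one must know that a Frobenius which is scalar on $\ell$-adic cohomology is scalar on crystalline cohomology. This follows from the conjectural semisimplicity of Frobenius. It is the reason why Theorem \ref{thm tower} is stated for abelian schemes.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} Peter Abramenko, Kenneth S. Brown, \emph{Buildings: theory and applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem{AKP} Stephanie Alexander, Vitali Kapovitch, Anton Petrunin, \emph{Alexandrov geometry: foundations}, Graduate Studies in Mathematics 236, Amer. Math. Soc., 2024.

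\bibitem{BBGS} Alp Bassa, Peter Beelen, Arnaldo Garcia, Henning Stichtenoth, \emph{Towers of function fields over non-prime finite fields}, Mosc. Math. J. 15 (2015), 1--29.

\bibitem{BCGT} Olivier Biquard, Brian Collier, Oscar Garc\'ia-Prada, Domingo Toledo, \emph{Arakelov-Milnor inequalities and maximal variations of Hodge structure}, Compos. Math. 159 (2023), 1005--1041.

\bibitem{DV} Vladimir Drinfeld, Serge Vl\u{a}du\c{t}, \emph{Number of points of an algebraic curve}, Funct. Anal. Appl. 17 (1983), 53--54.

\bibitem{Dw} Bernard Dwork, \emph{On $p$-adic differential equations II}, Ann. of Math. 98 (1973), 366--376.

\bibitem{Fal83} Gerd Faltings, \emph{Arakelov's theorem for abelian varieties}, Invent. Math. 73 (1983), 337--347.

\bibitem{Fal89} Gerd Faltings, \emph{Crystalline cohomology and $p$-adic Galois-representations}, in ``Algebraic analysis, geometry, and number theory'', 25--80, Johns Hopkins Univ. Press, 1989.

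\bibitem{FKV} Gerhard Frey, Ernst Kani, Helmut V\"olklein, \emph{Curves with infinite $K$-rational geometric fundamental group}, in ``Aspects of Galois theory'', London Math. Soc. Lecture Note Ser. 256, 85--118, 1999.

\bibitem{Ig} Jun-ichi Igusa, \emph{Class number of a definite quaternion with prime discriminant}, Proc. Nat. Acad. Sci. USA 44 (1958), 312--314.

\bibitem{Ih} Yasutaka Ihara, \emph{Some remarks on the number of rational points of algebraic curves over finite fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981), 721--724.

\bibitem{Kat72} Nicholas M. Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. 18 (1972), 1--118.

\bibitem{Kat79} Nicholas M. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979), 113--163.

\bibitem{LSYZ} Guitang Lan, Mao Sheng, Yanhong Yang, Kang Zuo, \emph{Uniformization of $p$-adic curves via Higgs-de Rham flows}, J. Reine Angew. Math. 747 (2019), 63--108.

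\bibitem{LSZ1} Guitang Lan, Mao Sheng, Kang Zuo, \emph{Nonabelian Hodge theory in positive characteristic via exponential twisting}, Math. Res. Lett. 22 (2015), 859--879.

\bibitem{LSZ2} Guitang Lan, Mao Sheng, Kang Zuo, \emph{Semistable Higgs bundles, periodic Higgs bundles and representations of algebraic fundamental groups}, J. Eur. Math. Soc. 21 (2019), 3053--3112.

\bibitem{Lan} Adrian Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276.

\bibitem{Og} Arthur Ogus, \emph{On the Hasse locus of a Calabi-Yau family}, Math. Res. Lett. 8 (2001), 35--41.

\bibitem{OV} Arthur Ogus, Vadim Vologodsky, \emph{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IHES 106 (2007), 1--138.

\bibitem{Pe} Chris Peters, \emph{Arakelov-type inequalities for Hodge bundles}, preprint, arXiv:math/0007102.

\bibitem{Re} Yurii G. Reshetnyak, \emph{Inextensible mappings in a space of curvature no greater than $K$}, Siberian Math. J. 9 (1968), 683--689.

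\bibitem{Shen} Xu Shen, \emph{De Rham $F$-gauges and Shimura varieties}, arXiv preprint, 2024.

\bibitem{TVZ} Michael Tsfasman, Serge Vl\u{a}du\c{t}, Thomas Zink, \emph{Modular curves, Shimura curves, and Goppa codes, better than Varshamov-Gilbert bound}, Math. Nachr. 109 (1982), 21--28.

\bibitem{Zink} Thomas Zink, \emph{Degeneration of Shimura surfaces and a problem in coding theory}, in ``Fundamentals of computation theory'', Lecture Notes in Comput. Sci. 199, 503--511, Springer, 1985.

\end{thebibliography}
\end{document}
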